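# A short proof of a linear dilatation bound in the Johnson filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Malestein–Putman lower bound for pseudo-Anosov dilatations in the Johnson filtration, and of the intersection-number bound behind it. We pinch one curve to a point and compute one entry of a product of unitriangular matrices. The argument also raises the exponent in both bounds from about $0.082$ to $1$.

## 1. Known results and new results

Let $\Sigma$ be a closed connected orientable surface of genus at least $2$, and let $\pi=\pi_1(\Sigma)$. For a group $G$, put $\gamma_1(G)=G$ and $\gamma_{d+1}(G)=[G,\gamma_d(G)]$. The Johnson filtration is
$$\mathcal N_k(\Sigma)=\ker\big(\mathrm{Mod}(\Sigma)\to \mathrm{Out}(\pi/\gamma_{k+1}(\pi))\big).$$
Write $\lambda(f)$ for the dilatation of a pseudo-Anosov class $f$, and $L(\mathcal N_k(\Sigma))$ for the minimum of $\ln\lambda(f)$ over pseudo-Anosov $f\in\mathcal N_k(\Sigma)$. Geometric intersection number is denoted $i(\cdot,\cdot)$. A curve is *essential* if it is not null-homotopic. All null-homotopic simple closed curves count as one isotopy class.

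### Known results

Farb, Leininger and Margalit [FLM, Theorem 1.1 and Proposition 2.7] proved the following.

* **(F1)** $L(\mathcal N_1(\Sigma))>0.197$.
* **(F2)** If $f$ is pseudo-Anosov and $i(\delta,f(\delta))\ge m\ge3$ for every essential simple closed curve $\delta$, then $\lambda(f)>m/2$.

They also showed that $L(\mathcal N_k(\Sigma))\to\infty$ as $k\to\infty$, uniformly in the genus, and asked for an explicit rate. Malestein and Putman [MP] answered this with two theorems, in which $c=\ln(28/25)/\ln 4\approx0.082$.

* **(A)** For all $k\ge1$, we have $L(\mathcal N_k(\Sigma))>\max\big(0.197,\ c\ln\frac{k+3}{2}-\ln2\big)$.
* **(B)** If nonisotopic oriented simple closed curves $\alpha,\beta$ define the same conjugacy class in $\pi/\gamma_d(\pi)$ for some $d\ge3$, then $i(\alpha,\beta)\ge\big(\frac{d+2}{2}\big)^c$.

I know of no later improvement or simpler proof, although I could not search the literature.

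### New results

**Theorem 1.** *If nonisotopic oriented simple closed curves $\alpha,\beta$ on $\Sigma$ define the same conjugacy class in $\pi/\gamma_d(\pi)$ for some $d\ge 3$, then*
$$i(\alpha,\beta)\ge\max(2,\ d/3).$$

**Theorem 2.** *For all $k\ge1$,*
$$L(\mathcal N_k(\Sigma))>\max\Big(0.197,\ \ln\frac{k+1}{6}\Big).$$

These imply (B) and (A) for all $d\ge3$ and $k\ge1$, as we check in §4. The proof of Theorem 1 uses only textbook surface topology and matrix multiplication. Theorem 2 follows from it by (F1) and (F2), exactly as (A) follows from (B) in [MP].

The idea is to kill $\alpha$. The conjugacy hypothesis then says simply that the image of $\beta$ lies in $\gamma_d$. That image is a word with two letters for each point of $\alpha\cap\beta$, and we detect it with unitriangular matrices of size $3\,i(\alpha,\beta)+1$.

## 2. Two lemmas

Let $U_r$ be the group of upper unitriangular $r\times r$ integer matrices. Recall that $\gamma_r(U_r)=1$. Write $E_{ij}$ for the matrix units, and in $U_3$ put
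$$x=I+E_{12},\qquad y=I+E_{23},\qquad z=[x,y]=I+E_{13}.$$
The element $z$ is central and has infinite order.

Call an element $g$ of a group $G$ **visible** if some homomorphism $G\to U_3$ sends it to $z^{\pm1}$. Visibility is invariant under conjugation and inversion, so it makes sense for unbased loops. A visible element does not lie in $\gamma_3(G)$.

**Lemma 3.** *An essential simple closed curve on a closed connected orientable surface is visible in the fundamental group of that surface.*

*Proof.* By the classification of surfaces, the group has a presentation
$$\langle a_1,b_1,\dots,a_h,b_h\mid[a_1,b_1]\cdots[a_h,b_h]\rangle$$
in which the curve is, up to conjugation and inversion, either $a_1$ or $[a_1,b_1]\cdots[a_j,b_j]$ with $1\le j<h$. In the first case send $a_1\mapsto z$. In the second send $(a_1,b_1)\mapsto(x,y)$ and $(a_h,b_h)\mapsto(y,x)$. Send all other generators to $I$. In both cases the relator maps to $I$ and the curve maps to $z^{\pm1}$. ∎

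**Lemma 4.** *Let $n\ge1$, let $g_1,\dots,g_n\in G$ be visible, and let $\varepsilon_1,\dots,\varepsilon_n\in\{\pm1\}$. Let $\langle t\rangle$ be infinite cyclic. Then*
$$w=g_1t^{\varepsilon_1}\cdots g_nt^{\varepsilon_n}\notin\gamma_{3n+1}(G*\langle t\rangle).$$

*Proof.* Choose $\rho_j\colon G\to U_3$ with $\rho_j(g_j)=z^{\pm1}$, and put $M=\sum_{j=1}^nE_{3j,\,3j+1}$. Define $\rho\colon G*\langle t\rangle\to U_{3n+1}$ by
$$\rho(g)=\operatorname{diag}\big(\rho_1(g),\dots,\rho_n(g),1\big)\quad(g\in G),\qquad \rho(t)=I+M.$$
Since $M^2=0$, we have $\rho(t^{\pm1})=I\pm M$.

Expand the $(1,3n+1)$ entry of the product $\rho(w)$ as a sum over sequences of indices. In a nonzero term, each factor $\rho(g_j)$ raises the index by at most $2$, and each factor $\rho(t^{\varepsilon_j})$ raises it by at most $1$. The total rise is $3n$, so the only contributing sequence is
$$1\to3\to4\to6\to7\to\cdots\to3n\to3n+1.$$
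The entry therefore equals $\prod_j\varepsilon_j\,\rho_j(g_j)_{13}=\pm1$. Thus $\rho(w)\ne I$, whereas $\rho$ kills $\gamma_{3n+1}(G*\langle t\rangle)$. ∎

## 3. Proof of Theorem 1

Put $n=i(\alpha,\beta)$. The curves are homologous, so $n$ is even. It suffices to prove that $n\neq0$ and $d\le3n$.

At least one of the curves, say $\alpha$, is essential. Lemma 3 gives $\rho\colon\pi\to U_3$ with $\rho(\alpha)=z^{\pm1}$. Since $\rho$ kills $\gamma_d(\pi)$ and $z$ is central, $\rho(\beta)=\rho(\alpha)$. Hence $\beta$ is also essential, and it is not isotopic to the reverse of $\alpha$.

### Step 1. Pinch $\alpha$

Isotope the curves so that they meet transversely in $n$ points. Choose an annular neighbourhood $A=\alpha\times[-1,1]$ of $\alpha=\alpha\times\{0\}$ that meets $\beta$ in exactly $n$ fibres $\{\mathrm{pt}\}\times[-1,1]$. Define:

* $S=\Sigma\setminus\operatorname{int}A$, with boundary circles $\alpha_-$ and $\alpha_+$;
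* $\widehat S$, the closed surface obtained from $S$ by collapsing $\alpha_-$ to a point $p_-$ and $\alpha_+$ to a point $p_+$;
* $P=S/\partial S$, obtained from $\widehat S$ by identifying $p_-$ and $p_+$ to one point $p$.

Put $G=\pi_1(P,p)$. If $\widehat S$ has two components, then $G$ is the free product of their fundamental groups. If $\widehat S$ is connected, then $G\cong\pi_1(\widehat S)*\mathbb Z$, and the projection to $\mathbb Z$ sends the image of any path from $p_-$ to $p_+$ to a generator. Projecting onto a free factor, and then using Lemma 3 or the isomorphism $\mathbb Z\cong\langle z\rangle$, gives:

> $(*)$ Every essential simple closed curve in $\widehat S$, and every path in $\widehat S$ between $p_-$ and $p_+$, becomes a visible loop in $P$.

Define $q\colon\Sigma\to P\vee S^1$ to be the quotient map on $S$, and the projection onto $[-1,1]/\{\pm1\}=S^1$ on $A$. The target has fundamental group $G*\langle t\rangle$. Let $w$ be an element of this group representing the loop $q(\beta)$. Since $q(\alpha)$ is a point, and $\beta$ is conjugate to $\alpha$ modulo $\gamma_d(\pi)$,
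$$w\in\gamma_d(G*\langle t\rangle).\tag{1}$$

### Step 2. The curves intersect

Suppose $n=0$, so that $\beta\subset S$. Killing $t$ in (1) shows that the class of $\beta$ in $G$ lies in $\gamma_3(G)$, so it is not visible. By $(*)$, $\beta$ is null-homotopic in $\widehat S$ and hence bounds a disc there.

* If the disc contains neither $p_-$ nor $p_+$, then $\beta$ is null-homotopic in $\Sigma$.
* If it contains exactly one of them, then $\beta$ is isotopic to $\alpha$ or its reverse.
* If it contains both, then $\beta$ separates $\Sigma$ and $\alpha$ does not, so they are not homologous.

Each case is a contradiction. Hence $n\ne0$.

### Step 3. Every arc of $\beta\cap S$ is visible

The set $\beta\cap S$ consists of $n$ disjoint arcs. Let $g_1,\dots,g_n\in G$ be their images, in order along $\beta$. Each passage of $\beta$ through $A$ contributes $t^{\pm1}$, so we may take
$$w=g_1t^{\varepsilon_1}\cdots g_nt^{\varepsilon_n},\qquad\varepsilon_j=\pm1.$$

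We claim that every $g_j$ is visible. For an arc joining $\alpha_-$ to $\alpha_+$, this is part of $(*)$. Any other arc $\mu$ has both ends on one boundary circle, say $\alpha_+$, and becomes a simple closed curve in $\widehat S$ through $p_+$. By $(*)$, it suffices to show that this curve does not bound a disc $D\subset\widehat S$.

Suppose it does. Then $p_-\in\operatorname{int}D$. Otherwise $\mu$ and a subarc of $\alpha_+$ would bound a disc in $S$, giving a bigon between $\alpha$ and $\beta$ and contradicting the minimality of $n$.

Each of $\alpha_-$ and $\alpha_+$ carries exactly $n$ arc endpoints. Since $\mu$ has both ends on $\alpha_+$, some arc $\mu'$ must have both ends on $\alpha_-$. Its image in $\widehat S$ is a simple closed curve through $p_-$ that is disjoint from $\partial D$. It therefore lies in $\operatorname{int}D$ and bounds a disc there. That disc misses $p_+\in\partial D$, so $\mu'$ gives a bigon as above. This contradiction proves the claim.

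Lemma 4 now gives $w\notin\gamma_{3n+1}(G*\langle t\rangle)$. Comparing with (1), we get $d\le3n$. ∎

## 4. Dilatations and the original statements

**Proof of Theorem 2.** Since $\mathcal N_k(\Sigma)\subset\mathcal N_1(\Sigma)$, the bound $0.197$ follows from (F1). It remains to show that $\lambda(f)>(k+1)/6$ for every pseudo-Anosov $f\in\mathcal N_k(\Sigma)$. For $k\le5$ this holds because $\lambda(f)>1$.

Let $k\ge6$, and let $\delta$ be an essential oriented simple closed curve. The curves $\delta$ and $f(\delta)$ are nonisotopic because $f$ is pseudo-Anosov. They define the same conjugacy class in $\pi/\gamma_{k+1}(\pi)$ because $f\in\mathcal N_k(\Sigma)$. Theorem 1 gives
$$i(\delta,f(\delta))\ge\lceil(k+1)/3\rceil\ge3,$$
and (F2) gives $\lambda(f)>(k+1)/6$. ∎

**Proof of (A) and (B).** For $d\ge2$, put $m=\max(2,d/3)$. Then
$$\frac{d+2}{2}\le\frac{3m+2}{2}\le2m\le m^2.$$
Since $c<1/2$, it follows that
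$$\Big(\frac{d+2}{2}\Big)^c<\max(2,\ d/3).\tag{2}$$
So Theorem 1 implies (B). Setting $d=k+1$ in (2), dividing by $2$ and taking logarithms gives
$$c\ln\frac{k+3}{2}-\ln2<\max\Big(0,\ \ln\frac{k+1}{6}\Big).$$
So Theorem 2 implies (A). ∎

**Surfaces with boundary.** Theorem 1 also holds on a compact orientable surface of genus $g$ with $b\ge1$ boundary components and $2g+b\ge3$, by the doubling argument from the appendix of [MP]. The double is closed of genus $2g+b-1\ge2$ and retracts onto the surface, so the curves remain nonhomotopic in it. The conjugacy hypothesis passes to the double, and the intersection number cannot increase.

## 5. Comparison and credits

The proof of (B) in [MP] builds a tower of double covers while tracking both curves and an arc joining them. It sorts subarcs into good and bad ones, uses two probabilistic lemmas to remove $3/28$ of the intersections every two steps, and then bounds the nilpotency class of a finite $2$-group. For disjoint curves it cites theorems of Kawazumi–Kuno, Johnson and Bestvina–Bux–Margalit. Sections 2 and 3 replace all of this, with no covers, induction or probability.

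The individual ingredients have classical sources.

* Lemma 3 is well known. Hempel [H] detects simple curves in small nilpotent groups in essentially this way.
* Lemma 4 is a block-matrix version of Magnus's argument [M] that free groups are residually nilpotent.
* The endpoint count in Step 3 is familiar from the study of discs in compression bodies.
* The passage from intersection numbers to dilatations is due to [FLM].

What is new here, to my knowledge, is the use of the pinching map $q$ to combine these ingredients, and the resulting linear bounds.
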